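\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ip}{\mathsf{ip}}
\newcommand{\wid}{\mathsf{wid}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The isometric path number of three-dimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the least number of shortest paths that cover the vertices of the $n\times n\times n$ grid.
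\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph. A path of $G$ is \emph{isometric} if it is a shortest path between its ends. The \emph{isometric path number} $\ip(G)$ is the least number of isometric paths that together contain every vertex of $G$. The parameter comes from the game of Cops and Robber, in which one cop can guard an isometric path~\cite{AF84}. For grids it also appears in discrete geometry, in connection with piercing a chessboard by lines~\cite{Richter22} and with packing diagonals in an array of squares~\cite{Song26}.

Finding $\ip(G)$ is $\mathsf{NP}$-hard even for chordal graphs~\cite{CDDFGG22}, and formulas exist only for special families. These include block graphs~\cite{PC05}, complete multipartite graphs and products of two or three complete graphs~\cite{PC06}, and hypercubes whose dimension is one less than a power of two~\cite{FNHC01}.

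Let $G_{n,d}$ be the $d$-dimensional grid of side $n$. Its vertex set is $[n]^d$, and two vertices are adjacent when their $\ell_1$-distance is $1$. Fisher and Fitzpatrick~\cite{FF01} proved in 2001 that $\ip(G_{n,2})=\lceil 2n/3\rceil$. Manuel~\cite{Manuel21} treated long rectangles and two-dimensional tori, and Richter~\cite{Richter22} gave a formula for all rectangles. To our knowledge, even the leading term of $\ip(G_{n,d})$ has remained open for every fixed $d\ge3$. For $d=3$ we are aware only of the bounds $n^2/3\le \ip(G_{n,3})\le n\lceil 2n/3\rceil$, which come from the diameter and from covering each layer separately.

In this paper we find the leading term in dimension three. Throughout, $s=0.9147\ldots$ denotes the unique solution of $9s^2-2s^3=6$ in $[0,1]$.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
\ip(G_{n,3})=(c+o(1))\,n^2,\qquad\text{where}\qquad c=\frac{s^2}{2}=0.41838\ldots.
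\]
\end{thm}

Equivalently, $c$ is the root of $8c^3=9(3c-1)^2$ between $1/3$ and $1/2$. The lower bound accounts only for the congestion near the eight corners. In the plane the same count gives $(2-\sqrt2)n$, which is not sharp because crossing paths must share vertices. From dimension three on, crossings cost nothing to first order. To make this precise, let $\ip^*(G)$ be the least total weight of a nonnegative weighting of the isometric paths of $G$ in which every vertex receives weight at least $1$.

\begin{thm}\label{thm:frac}
For every fixed $d\ge3$, the ratios $\ip(G_{n,d})/n^{d-1}$ and $\ip^*(G_{n,d})/n^{d-1}$ converge to a common limit as $n\to\infty$.
\end{thm}

Both results are asymptotic. We do not obtain the exact value of $\ip(G_{n,3})$, nor a closed form for the limit when $d\ge4$.

\section{Main result}

For $\sigma\in\{-1,1\}^d$ and $x,y\in\R^d$, write $x\le_\sigma y$ if $\sigma_i(y_i-x_i)\ge0$ for all $i$. A path of $G_{n,d}$ is isometric exactly when every coordinate is monotone along it. Hence a set of vertices lies on an isometric path if and only if it is a chain of some order $\le_\sigma$. We write $\one=(1,\dots,1)$, and $1_X$ for the indicator function of a set $X$.

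We start with the lower bound. The loss at the corners that it exploits is also part of the planar count in~\cite{Richter22}.

\begin{lem}\label{lem:lower}
$\ip(G_{n,3})\ge s^2n^2/2-O(n)$.
\end{lem}

\begin{proof}
Let $t=\lfloor sn/2\rfloor$, and let $B$ be the set of vertices at distance at least $t$ from all eight corners. Then $|B|\ge n^3-8\binom{t+2}{3}$. Every isometric path extends to an isometric path between two opposite corners. The extension has $3n-2$ vertices, of which the first $t$ and the last $t$ are not in $B$. Therefore
\[
\ip(G_{n,3})\ge\frac{|B|}{3n-2-2t}\ge\frac{1-s^3/6}{3-s}\,n^2-O(n),
\]
and $(1-s^3/6)/(3-s)=s^2/2$ by the definition of $s$.
\end{proof}

For the upper bound we first show that, when $d\ge3$, a continuous fractional cover can be rounded to a cover. We then construct a fractional cover that matches Lemma~\ref{lem:lower}. The following standard consequence of the Erd\H{o}s--Szekeres theorem lets us ignore a small proportion of the vertices.

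\begin{lem}\label{lem:leftover}
For $d\ge2$, any $\epsilon n^d$ vertices of $G_{n,d}$ can be covered by at most $2\sqrt{\epsilon}\,n^{d-1}$ isometric paths.
\end{lem}

\begin{proof}
Every sequence of $m$ numbers has a weakly monotone subsequence of length at least $\sqrt m$~\cite{ES35}. So, among any $m\ge1$ vertices of $G_{n,2}$, at least $\sqrt m$ lie on one isometric path. Since $1+2\sqrt{m-\sqrt m}\le2\sqrt m$, induction shows that $m$ vertices of $G_{n,2}$ can be covered by at most $2\sqrt m$ isometric paths. Apply this in each of the $n^{d-2}$ planes obtained by fixing the last $d-2$ coordinates, and use the Cauchy--Schwarz inequality.
\end{proof}

A \emph{$\sigma$-potential} is a smooth function $\phi:\R^d\to[0,1]$ with $\sigma_i\partial_i\phi\ge0$ for all $i$. We put
\[
D_\sigma\phi=\min_i\sigma_i\partial_i\phi,\qquad \partial_v\phi=v\cdot\nabla\phi .
\]
If $v\ge_\sigma0$, then $\partial_v\phi\ge\|v\|_1D_\sigma\phi\ge0$. The integral of $|\partial_i\phi|$ along a line parallel to the $i$th axis is at most $1$. Thus, for a bounded set $U$, the integral $\int_U\|\nabla\phi\|_1$ is bounded independently of $\phi$.

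\begin{lem}\label{lem:chains}
Let $U\subseteq\R^d$ be bounded and open, and let $Z\subseteq U$ be compact. Suppose that $\int_UD_\sigma\phi\le M$ for every $\sigma$-potential $\phi$. If $\Lambda$ is a translate of $h\Z^d$, then $Z\cap\Lambda$ can be covered by at most $(M+o(1))h^{1-d}$ chains of $\le_\sigma$, as $h\to0$.
\end{lem}

\begin{proof}
We may take $\sigma=\one$. By Dilworth's theorem~\cite{Dilworth50}, the least number of chains covering a finite poset is the largest size of an antichain. So let $X\subseteq Z\cap\Lambda$ be an antichain. Fix a smooth, compactly supported probability density $\kappa$, independent of $h$, with $Z+\operatorname{supp}\kappa\subseteq U$. Let $Y=X+[0,\infty)^d$. Then $\phi=\kappa*1_Y$ is a $\one$-potential.

Fix $i$ and $x\in X$, and consider a line parallel to the $i$th axis that meets $x+[0,h)^d$. Because $X$ is an antichain in $\Lambda$, this line enters $Y$ at a point of $x+[0,h)^d$. Hence the nonnegative measure $\partial_i1_Y$ has mass $h^{d-1}$ in each of the disjoint cubes $x+[0,h)^d$, $x\in X$. With $\kappa_h(z)=\min\{\kappa(z-t):t\in[0,h]^d\}$, it follows that
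\[
\partial_i\phi(y)\ge h^{d-1}\sum_{x\in X}\kappa_h(y-x).
\]
The right side does not depend on $i$ and vanishes outside $U$. Thus $M\ge h^{d-1}|X|\int\kappa_h$. Finally, $\int\kappa_h\to1$ as $h\to0$.
\end{proof}

The next lemma lets families of paths with different directions pass through each other in alternating thin layers. It is the only step of the rounding that needs $d\ge3$. The method is the repeated lamination used in convex integration; see~\cite{Muller99}.

\begin{lem}\label{lem:layers}
Let $d\ge3$, let $U\subseteq\R^d$ be bounded and open, and let $\epsilon>0$. For each $\sigma$, let $v_\sigma\ge_\sigma0$ be a vector, and suppose that $\sum_\sigma\|v_\sigma\|_1\ge1$. Then there are open sets $U_\sigma\subseteq U$ that cover all of $U$ except a set of volume at most $\epsilon$, such that
\[
\int_{U_\sigma}D_\sigma\phi\le\int_U\partial_{v_\sigma}\phi+\epsilon
\qquad\text{for every $\sigma$ and every $\sigma$-potential $\phi$.}
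\]
\end{lem}

\begin{proof}
We use induction on the number of nonzero vectors. If $v_\sigma$ is the only one, take $U_\sigma=U$ and let the other sets be empty.

Otherwise, let $v_\pi$ and $v_\tau$ be nonzero, with $\pi\ne\tau$. As $d\ge3$, some unit vector $\nu$ is orthogonal to both. Let $\lambda=\|v_\pi\|_1/(\|v_\pi\|_1+\|v_\tau\|_1)$. For $\delta>0$, let $L$ and $L'$ be the sets of points $x$ for which the fractional part of $\nu\cdot x/\delta$ lies in $(0,\lambda)$ and in $(\lambda,1)$, respectively. Independently of $\delta$, choose a smooth $\chi:\R^d\to[0,1]$ with compact support in $U$, equal to $1$ on an open set $U'$ such that $U\setminus U'$ has volume at most $\epsilon/3$.

The function $\lambda^{-1}1_L-1$ is a $\delta$-periodic function of $\nu\cdot x$ with mean zero. So it equals $\partial_\nu u$ almost everywhere, where $u$ is a Lipschitz function of $\nu\cdot x$ with $|u|\le\delta$. Write $v=v_\pi$ and note that $\partial_vu=0$. For every $\pi$-potential $\phi$, two integrations by parts give
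\[
\int\chi\,(\lambda^{-1}1_L-1)\,\partial_v\phi
=\int u\,(\partial_v\chi\,\partial_\nu\phi-\partial_\nu\chi\,\partial_v\phi)=O(\delta),
\]
where the implied constant does not depend on $\phi$. The same argument applies to $v_\tau$ and $L'$. Hence, for $\delta$ small enough,
\begin{equation}\label{eq:layers}
\frac1\lambda\int_{U'\cap L}\partial_{v_\pi}\phi\le\int_U\partial_{v_\pi}\phi+\frac\epsilon3,
\qquad
\frac1{1-\lambda}\int_{U'\cap L'}\partial_{v_\tau}\phi'\le\int_U\partial_{v_\tau}\phi'+\frac\epsilon3
\end{equation}
for all $\pi$-potentials $\phi$ and all $\tau$-potentials $\phi'$.

Apply the induction hypothesis with error $\epsilon/3$ to $U'\cap L$, replacing $(v_\pi,v_\tau)$ by $(v_\pi/\lambda,0)$. Apply it also to $U'\cap L'$, replacing $(v_\pi,v_\tau)$ by $(0,v_\tau/(1-\lambda))$. Neither replacement changes the sum of the norms. Let $U_\sigma$ be the union of the two sets obtained for $\sigma$. The uncovered volume is at most $\epsilon$. The required inequality follows from~\eqref{eq:layers} when $\sigma\in\{\pi,\tau\}$, and from the disjointness of $L$ and $L'$ otherwise.
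\end{proof}

We can now describe continuous fractional covers. A \emph{$\sigma$-flow} is a finite, compactly supported vector measure $F=(F_1,\dots,F_d)$ on $\R^d$ such that each $\sigma_iF_i$ is nonnegative. Its \emph{load} is the measure $|F|=\sum_i\sigma_iF_i$, and its \emph{width} is
\[
\wid(F)=\sup\Big\{\int\nabla\phi\cdot dF:\ \phi\text{ is a $\sigma$-potential}\Big\}.
\]
For example, a polygonal curve from $x$ to $y$ that increases in $\le_\sigma$ defines a $\sigma$-flow by integration along the curve. The load of this flow is $\ell_1$-arclength. Moreover $\int\nabla\phi\cdot dF=\phi(y)-\phi(x)$, so its width is at most $1$. Translates of potentials are potentials, so convolution with a probability measure does not increase the width of a flow.

\begin{lem}\label{lem:rounding}
Let $d\ge3$, and let $F_\sigma$ be a $\sigma$-flow for each $\sigma$. Suppose that $\sum_\sigma|F_\sigma|$ is at least Lebesgue measure on an axis-parallel cube $Q$ of side $q$. Then
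\[
\limsup_{n\to\infty}\frac{\ip(G_{n,d})}{n^{d-1}}\le q^{1-d}\sum_\sigma\wid(F_\sigma).
\]
\end{lem}

\begin{proof}
Fix a small $\epsilon>0$. Convolve each $F_\sigma$ with the same smooth probability density, supported close to the origin. This gives smooth vector fields $g_\sigma\ge_\sigma0$ with $\int\nabla\phi\cdot g_\sigma\le\wid(F_\sigma)$ for all $\sigma$-potentials $\phi$. They satisfy $\sum_\sigma\|g_\sigma\|_1\ge1$ on a cube $Q'\subseteq Q$ such that $Q\setminus Q'$ has volume at most $\epsilon$.

Cut $Q'$ into $N$ congruent cubes. For the interior $U$ of one of them, let $v_\sigma$ be the vector with $i$th coordinate $\sigma_i(1-\epsilon)^{-1}\inf_U|g_{\sigma,i}|$. If $N$ is large, then $\sum_\sigma\|v_\sigma\|_1\ge1$ by uniform continuity. Apply Lemma~\ref{lem:layers} to each $U$ with error $\epsilon/N$, and take unions. We obtain open sets $U_\sigma$ that cover all of $Q$ except volume $2\epsilon$, and satisfy
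\[
\int_{U_\sigma}D_\sigma\phi\le M_\sigma\coloneqq\frac{\wid(F_\sigma)}{1-\epsilon}+\epsilon
\]
for every $\sigma$-potential $\phi$. Choose sets $Z_\sigma\subseteq U_\sigma$, each a finite union of closed boxes, that cover all of $Q$ except volume $3\epsilon$.

Identify $[n]^d$ with the centres of the $n^d$ subcubes of $Q$ of side $h=q/n$. By Lemma~\ref{lem:chains}, the vertices in $\bigcup_\sigma Z_\sigma$ can be covered by at most $(\sum_\sigma M_\sigma+o(1))(n/q)^{d-1}$ isometric paths. For large $n$ at most $4\epsilon(n/q)^d$ vertices remain, and Lemma~\ref{lem:leftover} covers them with $O(\sqrt\epsilon\,n^{d-1})$ further paths. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $m$ be large, and take a weighting of total weight $\ip^*(G_{m,d})$. Orient each path, assign it a $\sigma$ for which it is increasing, and extend it by one more increasing unit step in $\Z^d$. Let $F_\sigma$ be the weighted sum of the flows of the paths assigned to $\sigma$. Then $\sum_\sigma\wid(F_\sigma)\le\ip^*(G_{m,d})$, and the steps leaving any vertex of $[m]^d$ have total weight at least $1$.

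Let $R=\lfloor\sqrt m\rfloor$, and convolve these flows with the uniform distribution on $[-R,R]^d$. Every point of $[R,m-R]^d$ is within $\ell_\infty$-distance $R-1$ of at least $(2R-2)^d$ vertices. So the new total load has density at least $(1-1/R)^d$ on this cube. After rescaling the flows, Lemma~\ref{lem:rounding} gives
\[
\limsup_{n\to\infty}\frac{\ip(G_{n,d})}{n^{d-1}}\le\frac{\ip^*(G_{m,d})}{(1-1/R)^d\,(m-2R)^{d-1}} .
\]
Thus the left side is at most $\liminf_m\ip^*(G_{m,d})/m^{d-1}$. Since $\ip^*\le\ip$, the theorem follows.
\end{proof}

It remains to construct flows that match the lower bound. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:lower}, Lemma~\ref{lem:rounding} with $q=2$, and the next lemma, because $2^{-2}\cdot8\cdot s^2/4=s^2/2$.

\begin{lem}\label{lem:construction}
There are $\sigma$-flows $F_\sigma$, $\sigma\in\{-1,1\}^3$, each of width at most $s^2/4$, such that $\sum_\sigma|F_\sigma|$ is at least Lebesgue measure on $[-1,1]^3$.
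\end{lem}

\begin{proof}
Call a function on $\R^3$ \emph{symmetric} if it is invariant under permutations of the coordinates, and \emph{fully symmetric} if it is also even in each coordinate. We will construct a $\one$-flow $F$ such that
\begin{align}
\int w\,d|F|&\ge\int_{[0,1]^3}w&&\text{for every continuous, fully symmetric $w\ge0$,}\label{eq:load}\\
\int\nabla\phi\cdot dF&\le s^2/4&&\text{for every symmetric $\one$-potential $\phi$.}\label{eq:width}
\end{align}
This is enough. Indeed, the average $\bar F$ of the six images of $F$ under permutations of the coordinates has width at most $s^2/4$. It also satisfies~\eqref{eq:load} for every continuous $w\ge0$ that is even in each coordinate. So the eight reflections of $\bar F$ have the required properties.

The idea is to peel the cube, with its corners cut off, into nested polyhedral shells. A path of the flow moves inwards from a corner, travels around one shell, and then moves outwards to the opposite corner. The shells change from truncated cubes to an octahedron, at the rate that makes the load uniform.

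We first define the shells. Let $r=3-s$. For $a>0$ and $a\le\ell\le ra$, let
\[
K=\{y\in[0,a]^3:y_1+y_2+y_3\le\ell\}.
\]
Let $T$ be the face of $K$ on which $y_1+y_2+y_3=\ell$, and let $C$ be the face on which $y_3=a$. Integrals over $T$ and $C$ are taken with respect to $dy_1\,dy_2$. Let $V$ be the volume of $K$, and let $A=\int_T1$. Put
\[
x=\ell/a,\qquad b=\max\{\ell-2a,0\},\qquad e=\ell-a-2b .
\]
The sides of $T$ in the planes $y_3=a$ and $y_3=0$ are parametrized by
\[
J_1=\{(\xi,\zeta)\in[0,a]^2:\xi+\zeta=\ell-a\},\qquad
J_0=\{(\xi,\zeta)\in[0,a]^2:\xi+\zeta=\ell\},
\]
and we integrate over these segments with respect to $d\xi$. On $J_1$ we have $\xi,\zeta\in[b,b+e]$, so $J_1$ has measure $e$. If $x>2$, then $J_0$ is empty and $b+e=a$. Finally, let
\[
\rho=\frac{V}{\ell A},\qquad\alpha=\frac{e}{e-2b}\,(1-\rho),
\]
where $e/(e-2b)$ is read as $1$ when $b=0$. Both $\rho$ and $\alpha$ depend only on $x$.

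\begin{clm}\label{clm:numbers}
On $[1,r]$, the functions $\rho$ and $\alpha$ are continuous and satisfy $1/3\le\rho\le1$ and $0\le x\alpha<1$. Moreover, $e+b\le3e\rho$, $\rho(1)=1/3$ and $\rho(r)=1$.
\end{clm}

\begin{subproof}
Take $a=1$. If $x\le2$, then $b=0$, $e=x-1\in[0,1]$, $2A=1+2e-2e^2$ and $6V=1+3e+3e^2-2e^3$. Therefore
\begin{gather*}
6(3V-xA)=9e^2,\qquad 6(xA-V)=2+6e-3e^2-4e^3>0,\\
6(V-eA)=1-3e^2+4e^3>0 .
\end{gather*}
These give $1/3\le\rho<1$, $\rho(1)=1/3$ and $x\alpha=x-V/A<1$.

If $x\ge2$, then $e=3-x\in[s,1]$, $b=1-e$, $A=e^2/2$ and $V=1-e^3/6$. Thus
\[
\rho=\frac{6-e^3}{9e^2-3e^3}.
\]
The inequality $\rho\le1$ is equivalent to $9e^2-2e^3\ge6$, which holds, with equality at $e=s$. The numerator is at least $5$ and the denominator is at most $6$, so $\rho\ge5/6$. Since $e\ge s>9/10$, we get $3e\rho>1=e+b$ and $0\le\alpha=(1-\rho)e/(3e-2)\le3/14$. Hence $x\alpha<1$. The two sets of formulas agree at $x=2$.
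\end{subproof}

By Claim~\ref{clm:numbers}, we may define a curve of parameters by
\[
\ell=r\exp\Big(-\int_x^r\frac{dt}{t\,(1-t\alpha(t))}\Big),\qquad a=\frac{\ell}{x}\qquad(1\le x\le r).
\]
As $x$ goes from $1$ to $r$, the value $\ell$ increases from some $\ell_0>0$ to $r$, and $da/d\ell=\alpha\ge0$. We use $\ell$ as the parameter on this curve, and a prime denotes the derivative along it. The sets $K=K_\ell$ grow from the simplex $K_{\ell_0}$, where $a=\ell_0$, to the set $K_r$, where $a=1$.

Next we define the part of the flow that travels around a shell. For $\ell_0<\ell<r$, consider the following increasing polygonal curves, which we call the \emph{routes} of level $\ell$:
\begin{align*}
\mathsf R_1:&\quad(-\xi,-\zeta,-a)\to(\xi,-\zeta,-a)\to(\xi,\zeta,-a)\to(a,\zeta,-\xi)\to(a,\zeta,\xi),\\
\mathsf R_2:&\quad(-\xi,-\zeta,-a)\to(\xi,-\zeta,-a)\to(\xi,t,-a)\to(a,t,-a)\to(a,t,\xi)\to(a,\zeta,\xi),\\
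\mathsf R_3:&\quad(0,-\xi,-\zeta)\to(\xi,0,-\zeta)\to(\xi,\zeta,0).
\end{align*}
Here $(\xi,\zeta)\in J_1$ for $\mathsf R_1$ and $\mathsf R_2$, $t\in[0,b]$ for $\mathsf R_2$, and $(\xi,\zeta)\in J_0$ for $\mathsf R_3$. Let $S_\ell$ be the $\one$-flow obtained by integrating these three families against $m_1\,d\xi$, $m_2\,d\xi\,dt$ and $m_3\,d\xi$, respectively, where
\[
m_1=\frac{1-\rho}{2}=\frac{\alpha(e-2b)}{2e},\qquad m_2=\frac{3\alpha}{2e},\qquad m_3=\frac{1-\rho}{4}.
\]

\begin{clm}\label{clm:load}
If $w$ is continuous and fully symmetric, then
\[
\int w\,d|S_\ell|+\rho\int_Tw=\Big(\int_Kw\Big)' .
\]
\end{clm}

\begin{subproof}
Define
\begin{align*}
f_1&=\int_{J_1}\int_{-\xi}^{\xi}w(z,\zeta,a)\,dz\,d\xi,&
f_2&=\int_0^b\int_{-a}^aw(z,t,a)\,dz\,dt,\\
f_3&=\int_{J_1}\int_\xi^aw(z,\zeta,a+\xi-z)\,dz\,d\xi,&
f_4&=\int_{J_0}\int_0^\xi w(z,\zeta,\xi-z)\,dz\,d\xi .
\end{align*}
Slicing $C$ and $T$ according to the value of $y_2$ shows that $f_1+f_2=2\int_Cw$ and $f_3+f_4=\int_Tw$.

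We integrate $w$ against $\ell_1$-arclength along each route, and then over the parameters of its family. In doing so we use the symmetry of $w$, and the fact that exchanging $\xi$ and $\zeta$ preserves $J_0$ and $J_1$ with their measures.

In $\mathsf R_1$, each of the three axis-parallel segments gives $f_1$, and the remaining segment gives $2f_3$. In $\mathsf R_2$, the first segment gives $bf_1$. The second and fifth segments together give $\int_{-\zeta}^{\zeta}w(z,\xi,a)\,dz$, which integrates to $bf_1$. The third and fourth together give $\int_{-a}^aw(z,t,a)\,dz$, which integrates to $ef_2$. In $\mathsf R_3$, each of the two segments gives $2f_4$. Since $3m_1+2bm_2=em_2=3\alpha/2$, we obtain
\[
\int w\,d|S_\ell|=m_1(3f_1+2f_3)+m_2(2bf_1+ef_2)+4m_3f_4
=3\alpha\int_Cw+(1-\rho)\int_Tw .
\]
On the other hand, $a'=\alpha$ gives $(\int_Kw)'=3\alpha\int_Cw+\int_Tw$.
\end{subproof}

The density $\rho$ that is missing on $T$ will be supplied by the part of the flow that moves between shells. A \emph{direction field} is a measurable map $p:T\to[0,\infty)^3$ with $p_1+p_2+p_3=1$. For a smooth symmetric function $\psi$, put
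\[
I=\int_T\psi,\qquad I_1=\int_{J_1}\psi(\xi,\zeta,a)\,d\xi,\qquad I_0=\int_{J_0}\psi(\xi,\zeta,0)\,d\xi .
\]
In the next claim, $a$ and $\ell$ are treated as independent variables.

\begin{clm}\label{clm:fields}
Let $1<x<r$ with $x\ne2$. There are direction fields $p^{(1)},p^{(2)},p^{(3)}$ and numbers $k_1,k_2,k_3$ such that, for every smooth symmetric $\psi$,
\begin{align}
\partial_\ell I&=\int_Tp^{(1)}\cdot\nabla\psi-\frac3x\,I_1+k_1I,\label{eq:p1}\\
\partial_\ell I&=\int_Tp^{(2)}\cdot\nabla\psi+\frac3{3-x}\,I_0+k_2I,\label{eq:p2}\\
\partial_\ell I&=\int_Tp^{(3)}\cdot\nabla\psi+k_3I.\label{eq:p3}
\end{align}
Moreover, $\partial_aI=3I_1$.
\end{clm}

\begin{subproof}
The quantity $I$ is the integral of $\psi(y_1,y_2,\ell-y_1-y_2)$ over the points of $[0,a]^2$ with $\ell-a\le y_1+y_2\le\ell$. Differentiating and using symmetry, we find
\begin{equation}\label{eq:partials}
\partial_aI=3I_1,\qquad\partial_\ell I=\frac13\int_T\one\cdot\nabla\psi+I_0-I_1 .
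\end{equation}
Multiplying $a$ and $\ell$ by $t$ replaces $I$ by $t^2\int_T\psi(ty)$. Differentiating at $t=1$ gives
\begin{equation}\label{eq:euler}
\ell\,\partial_\ell I=\int_Ty\cdot\nabla\psi-3aI_1+2I .
\end{equation}
This is~\eqref{eq:p1} with $p^{(1)}=y/\ell$. Subtracting~\eqref{eq:euler} from $3a$ times the second identity of~\eqref{eq:partials} gives~\eqref{eq:p2} with $p^{(2)}=(a\one-y)/(3a-\ell)$. If $x>2$, then $I_0=0$ and we take $p^{(3)}=p^{(2)}$.

Suppose that $x<2$. We couple the uniform distributions on the faces $T$ monotonically in $\ell$. This is a case of Efron's monotonicity theorem~\cite{Efron65}, and we write the coupling out. Let $H(z)=\min\{z,2a-z\}$, which is concave and positive on $[\ell-a,\ell]$, and satisfies $A=\int_{\ell-a}^\ell H$. For $(\theta,\omega)\in[0,1]^2$, define $z\in[\ell-a,\ell]$ by $\int_{\ell-a}^zH=\theta A$, and let
\[
y=\Big(\tfrac z2+(\omega-\tfrac12)H(z),\ \tfrac z2-(\omega-\tfrac12)H(z),\ \ell-z\Big).
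\]
This is a bijection from $[0,1]^2$ to $T$ that preserves the uniform distribution. For fixed $\theta$,
\[
\partial_\ell z=\frac{(1-\theta)H(\ell-a)+\theta H(\ell)}{H(z)} .
\]
The derivative of $H(z)$ with respect to $\theta$ is $A\,\frac{d}{dz}\log H(z)$, which is nonincreasing. So $H(z)$ is concave in $\theta$, and hence $0\le\partial_\ell z\le1$. As $H$ is $1$-Lipschitz, $p^{(3)}=\partial_\ell y$ is a direction field (defined almost everywhere). Differentiating $I/A=\int_{[0,1]^2}\psi(y)\,d\theta\,d\omega$ gives~\eqref{eq:p3}.
\end{subproof}

We return to our curve of parameters. Let
\[
m=m_1+bm_2=\frac{\alpha(e+b)}{2e}.
\]

\begin{clm}\label{clm:balance}
For each $\ell\in(\ell_0,r)$ with $x\ne2$, there is a direction field $p_\ell$ such that every smooth symmetric $\psi$ satisfies
\[
\frac12(\rho I)'=\frac\rho2\int_Tp_\ell\cdot\nabla\psi+mI_1+m_3I_0 .
\]
\end{clm}

\begin{subproof}
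Let
\[
\theta_1=x\alpha\Big(1-\frac{e+b}{3e\rho}\Big),\qquad
\theta_2=\begin{cases}\dfrac{(3-x)(1-\rho)}{6\rho}&\text{if $x<2$,}\\[6pt]0&\text{if $x>2$,}\end{cases}
\]
and $\theta_3=1-\theta_1-\theta_2$. By Claim~\ref{clm:numbers}, $0\le\theta_1\le1$ and $\theta_2\ge0$. If $x<2$, then $\theta_1\le1-1/(3\rho)$ and $\theta_2\le1/(3\rho)$. Thus $\theta_3\ge0$ in both cases, and $p_\ell=\sum_j\theta_jp^{(j)}$ is a direction field.

We have $(\rho I)'=\rho'I+\rho(3\alpha I_1+\partial_\ell I)$. Substitute for $\partial_\ell I$ the combination of~\eqref{eq:p1}--\eqref{eq:p3} with coefficients $\theta_1,\theta_2,\theta_3$. The coefficient of $I_1$ becomes $3\rho(\alpha-\theta_1/x)=2m$. If $x<2$, the coefficient of $I_0$ is $3\rho\theta_2/(3-x)=2m_3$, and if $x>2$, then $I_0=0$. Hence
\begin{equation}\label{eq:almost}
(\rho I)'=\rho\int_Tp_\ell\cdot\nabla\psi+2mI_1+2m_3I_0+kI
\end{equation}
for a number $k$ that does not depend on $\psi$.

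To see that $k=0$, let $\mu$ be the total weight of the routes of level $\ell$. For $\psi=1$, equation~\eqref{eq:almost} reads $(\rho A)'=2\mu+kA$. Every route has $\ell_1$-length $2\ell$, so Claim~\ref{clm:load} with $w=1$ gives $2\ell\mu+\rho A=V'$. Since $V=\ell\rho A$, this says that $2\mu=(\rho A)'$.
\end{subproof}

The fields $p_\ell$ are given by explicit formulas, and are jointly measurable in $\ell$ and $y$. Write $T_\ell$ for the face $T$ of $K_\ell$. We define $F$ as the sum of the following four $\one$-flows.
\begin{enumerate}
\item[(i)] The flow $\int_{\ell_0}^rS_\ell\,d\ell$.
\item[(ii)] The vector field that equals $\frac\rho2\,p_\ell(y)$ at both $y$ and $-y$, for $y\in T_\ell$ and $\ell_0<\ell<r$, and is zero elsewhere.
\item[(iii)] The curves $-y\to(y_1,-y_2,-y_3)\to(y_1,y_2,-y_3)\to y$, integrated over $y\in T_{\ell_0}$ with density $1/6$.
\item[(iv)] The two segments $-\one\to-y$ and $y\to\one$, integrated over $y\in T_r$ with density $1/2$.
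\end{enumerate}

Let $w\ge0$ be continuous and fully symmetric. By Claim~\ref{clm:load}, parts (i) and (ii) together contribute $\int_{K_r}w-\int_{K_{\ell_0}}w$ to $\int w\,d|F|$. Since $K_{\ell_0}$ is a simplex, each of the three segments in (iii) contributes $\frac16\cdot2\int_{K_{\ell_0}}w$. For $r\le z<3$, the segments from $T_r$ to $\one$ meet the plane $y_1+y_2+y_3=z$ in a smaller homothetic copy of $T_r$, which is the whole section of $[0,1]^3$ by that plane. So (iv) contributes at least $\int_{[0,1]^3\setminus K_r}w$. Adding these contributions proves~\eqref{eq:load}.

Now let $\phi$ be a symmetric $\one$-potential, and let $\psi(y)=\phi(y)-\phi(-y)$. The last point of each route is, up to a permutation of the coordinates, the negative of its first point. Therefore $\int\nabla\phi\cdot dS_\ell=mI_1+m_3I_0$. Also, $\nabla\psi(y)=\nabla\phi(y)+\nabla\phi(-y)$. We integrate Claim~\ref{clm:balance}, recalling that $\rho=1/3$ at $\ell_0$ and $\rho=1$ at $r$. This shows that parts (i) and (ii) together contribute
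\[
\frac12\int_{T_r}\psi-\frac16\int_{T_{\ell_0}}\psi
\]
to $\int\nabla\phi\cdot dF$. Part (iii) contributes $\frac16\int_{T_{\ell_0}}\psi$, and part (iv) contributes $\frac12\int_{T_r}(\psi(\one)-\psi)$. Since $T_r$ has measure $s^2/2$, the total is
\[
\int\nabla\phi\cdot dF=\frac{s^2}4\,\psi(\one)\le\frac{s^2}4 .
\]
This proves~\eqref{eq:width}, and with it the lemma and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
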